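\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBR{{\mathbb R}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Ob}{Ob}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Formality of factored arrangements and of restrictions]
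{On formality of factored arrangements and higher formality of restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperplane arrangement is formal if its linear relations are spanned by those with three terms. According to M\"oller, M\"ucksch and R\"ohrle, factored arrangements are formal, and formality passes to restrictions.

We show that the first statement is false in every positive characteristic. Over the reals we prove it in a stronger form: a real factored arrangement is clean, its chambers are parametrized by the lattice points of a box, and the walls of one chamber generate it under line closure. Over the complex numbers we reduce the question to the complex Motzkin--Rabin problem.

We extend the second statement to $k$-formality for all $k$, over any field: if an arrangement is $k$-formal and locally $(k-1)$-formal, then so are all of its restrictions. We also prove a converse. In particular, total formality is hereditary, and every restriction of a free arrangement is $k$-formal for all $k$.
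\end{abstract}

\maketitle

\section{Introduction}

Two recurring questions about a property of hyperplane arrangements are whether the intersection lattice can force it, and whether it survives restriction. This paper treats both questions for formality.

An arrangement $\CA$ over a field $\BBK$ is \emph{formal} if the linear relations among its defining forms are spanned by relations with three terms (see \S\ref{ssect:formality}). Aspherical complex arrangements are formal by Falk and Randell \cite{FR87}. So are free arrangements, by Yuzvinsky \cite{Yuz93}, who also found that formality is not determined by the lattice.

The starting point of our work is the paper \cite{MMR24} by M\"oller, M\"ucksch and R\"ohrle, which has two main theorems. The first, \cite[Thm.~1.1]{MMR24}, asserts over an arbitrary field that Terao's lattice condition of being \emph{factored} (see \S\ref{ssect:factored}) forces formality. The second, \cite[Thm.~1.2]{MMR24}, says that formality is \emph{hereditary}, that is, it passes to all restrictions.

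Our first result shows that \cite[Thm.~1.1]{MMR24} does not hold as stated.

\begin{theorem}
\label{thm:charp}
Let $q$ be a prime power and let $\BBK$ be a field containing $\BBF_{q^6}$. There is a factored arrangement of $2q^2+2q+3$ hyperplanes in $\BBK^3$ which is not formal.
\end{theorem}

The argument in \cite{MMR24} makes no use of the field, and it has a gap, which we locate in Remark \ref{rem:gap}. By Theorem \ref{thm:charp}, a correct proof over $\BBR$ or $\BBC$ has to use more than the lattice axioms.

For real arrangements we supply such a proof and obtain more. A real arrangement is \emph{clean} if every sign vector which is realized by a chamber in each localization of rank $2$ is realized by a chamber of the whole arrangement (see \S\ref{ssect:real}). This property lies between asphericity and formality: real arrangements with aspherical complexification are clean by Yoshinaga \cite{Yos24}, and clean arrangements are formal by Denham, Dorpalen-Barry and Proudfoot \cite[Thm.~3.6]{DDP25}. We write $S(C,D)$ for the set of hyperplanes separating two chambers $C$ and $D$.

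\begin{theorem}
\label{thm:real}
Let $\pi=(\pi_1,\dots,\pi_r)$ be a factorization of a real arrangement $\CA$.
\begin{itemize}
\item[(i)] $\CA$ is clean.
\item[(ii)] There is a chamber $C_0$ such that $C\mapsto (|S(C_0,C)\cap\pi_i|)_{1\le i\le r}$ is a bijection from the set of chambers onto $\prod_{i=1}^r\{0,1,\dots,|\pi_i|\}$.
\item[(iii)] This chamber has exactly one wall in each block of $\pi$, and its walls form an lc-basis of $\CA$.
\end{itemize}
In particular, every arrangement over any field whose lattice is isomorphic to $L(\CA)$ is formal.
\end{theorem}

In rank $3$, part (i) also follows from Paris's theorem that complexified factored arrangements of that rank are aspherical \cite{Par95}. In higher rank ``clean'' cannot be replaced by ``aspherical'', as M\"ucksch \cite[Thm.~1.1]{Mue26} recently showed in answer to \cite[Prob.~3.12]{FR00}. By part (ii), the poset of regions based at $C_0$ has rank-generating function $\prod_i(1+t+\dots+t^{|\pi_i|})$. Jambu and Paris \cite{JP95} obtained this formula for inductively factored arrangements.

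We turn to restrictions. Brandt and Terao \cite{BT94} introduced the increasingly strong conditions of \emph{$k$-formality}, where $2$-formal means formal, and proved that free arrangements satisfy all of them. We say that $\CA$ is \emph{locally $k$-formal} if all of its localizations, including $\CA$ itself, are $k$-formal. Every arrangement is $1$-formal. An example in \cite[Ex.~5.1]{MMR24} shows that $3$-formality alone is not hereditary. Nevertheless, \cite[Thm.~1.2]{MMR24} is the case $k=2$ of part (i) of the following theorem.

\begin{theorem}
\label{thm:restriction}
Let $\CA$ be an arrangement over any field, let $Z\in L(\CA)$ and let $k\ge2$.
\begin{itemize}
\item[(i)] If $\CA$ is $k$-formal and locally $(k-1)$-formal, then so is $\CA^Z$.
\item[(ii)] Suppose that all proper localizations of $\CA$ are $k$-formal and that $r(\CA^Z)>k$. Then $\CA$ is $k$-formal if and only if $\CA^Z$ is $k$-formal.
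\end{itemize}
\end{theorem}

An arrangement which is locally $k$-formal for every $k$ is called \emph{totally formal}, after DiPasquale \cite{DiP23}.

\begin{corollary}
\label{cor:total}
Total formality is hereditary, and so is local $k$-formality for each $k$. In particular, every restriction of a free arrangement is totally formal.
\end{corollary}

This was known for local $2$-formality \cite[Cor.~1.3]{MMR24}, and for the restriction of a free arrangement to a hyperplane \cite[\S2.7]{MMR24}.

Theorem \ref{thm:restriction}(ii) allows us to trace the dependence on the field in Theorems \ref{thm:charp} and \ref{thm:real} to a question of plane incidence geometry. A \emph{connecting line} of a set of points is a line through at least two of them. A \emph{Motzkin--Rabin configuration} over $\BBK$ is a finite non-collinear subset of $\BBP^2(\BBK)$, each point of which is either red or blue, such that both colours occur on every connecting line. We call it \emph{thin} if every connecting line has exactly one red point or exactly one blue point.

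\begin{theorem}
\label{thm:MR}
Let $\BBK$ be a field.
\begin{itemize}
\item[(i)] If there is no Motzkin--Rabin configuration over $\BBK$, then every factored arrangement over $\BBK$, of any rank, is formal.
\item[(ii)] If $\BBK$ is infinite and there is a thin Motzkin--Rabin configuration over $\BBK$, then some factored arrangement in $\BBK^3$ is not formal.
\end{itemize}
\end{theorem}

The Motzkin--Rabin theorem states that no such configuration exists over $\BBR$. Pretorius and Swanepoel \cite{PS09} pose the corresponding question over $\BBC$, and to our knowledge it is still open. We do not decide whether all complex factored arrangements are formal. By Theorem \ref{thm:MR}, this lies between their problem and its thin case.

The paper is structured as follows. Definitions and quoted results are collected in \S\ref{sect:prelims}. The four theorems are proved in \S\ref{sect:charp}--\S\ref{sect:MR}, in the order stated. In \S\ref{sect:complements} we discuss the consequences for \cite{MMR24} and the limits of our results. Our general reference for arrangements is \cite{OT92}.

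\section{Recollections and Preliminaries}
\label{sect:prelims}

\subsection{Hyperplane arrangements}
\label{ssect:arrangements}
An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in a finite-dimensional $\BBK$-vector space $V$. We write $\alpha_H\in V^*$ for a defining form of $H\in\CA$. The lattice $L(\CA)$ consists of all intersections of members of $\CA$, called \emph{flats}, ordered by reverse inclusion. The rank $r(X)$ of a flat is its codimension, and $L_k(\CA)$ is the set of flats of rank $k$. The maximal element of $L(\CA)$ is denoted by $T(\CA)$, and $r(\CA):=r(T(\CA))$. We call $\CA$ \emph{essential} if $T(\CA)=0$.

The \emph{localization} at a flat $X$ is $\CA_X=\{H\in\CA\mid X\subseteq H\}$. It is \emph{proper} if $X\ne T(\CA)$. The \emph{restriction} to a flat $Z$ is the arrangement $\CA^Z=\{H\cap Z\mid H\in\CA\setminus\CA_Z\}$ in $Z$. Its lattice is $\{Y\in L(\CA)\mid Y\ge Z\}$, and $(\CA^Z)_Y=(\CA_Y)^Z$ for every such $Y$.

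\subsection{Formality and $k$-formality}
\label{ssect:formality}
Let $F(\CA)$ be the kernel of the map $\bigoplus_{H\in\CA}\BBK e_H\to V^*$, $e_H\mapsto\alpha_H$. Let $F_2(\CA)\subseteq F(\CA)$ be the span of the elements with three nonzero coordinates. Then $\CA$ is \emph{formal} if $F_2(\CA)=F(\CA)$. This always holds in rank at most $2$.

We write the recursion of Brandt and Terao \cite{BT94} as a chain complex, as is also done in \cite{Toh07} and \cite{DiP23}. For $Y\in L(\CA)$ put
\[
R_0(\CA_Y)=D_{-1}(Y)=Y^*,\qquad D_0(Y)=V^*,
\]
and let $d_0(Y)\colon V^*\to Y^*$ be restriction. For $k\ge1$ put
\[
R_k(\CA_Y)=\ker d_{k-1}(Y),\qquad
D_k(Y)=\bigoplus_{X\in L_k(\CA),\ X\le Y}R_k(\CA_X).
\]
On the summand of $X$, the map $d_k(Y)\colon D_k(Y)\to D_{k-1}(Y)$ is the inclusion $R_k(\CA_X)\subseteq D_{k-1}(X)\subseteq D_{k-1}(Y)$. The complex $D_\bullet(Y)$ depends only on $\CA_Y$. We set
\[
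\Ob_k(\CA_Y):=\coker\bigl(d_k(Y)\colon D_k(Y)\to R_k(\CA_Y)\bigr)=H_{k-1}(D_\bullet(Y)).
\]
Always $\Ob_0=\Ob_1=0$. Moreover $R_2(\CA)\cong F(\CA)$ and $\Ob_2(\CA)\cong F(\CA)/F_2(\CA)$. The arrangement $\CA$ is \emph{$k$-formal} if $\Ob_j(\CA)=0$ for all $j\le k$.

\begin{lemma}
\label{lem:lowrank}
If $r(Y)\le k$, then $d_k(Y)$ is injective and $\Ob_k(\CA_Y)=0$.
\end{lemma}

\begin{proof}
If $r(Y)=k$, then $d_k(Y)$ is the identity of $R_k(\CA_Y)$. If $r(Y)<k$, then $D_k(Y)=0$, and $R_k(\CA_Y)=\ker d_{k-1}(Y)=0$ by induction on $k$.
\end{proof}

\subsection{Line closure}
\label{ssect:lineclosure}
The \emph{line closure} $\lc(\CB)$ of $\CB\subseteq\CA$ is the smallest subset of $\CA$ which contains $\CB$ and which contains $\CA_{H\cap H'}$ whenever it contains $H$ and $H'$. An \emph{lc-basis} is a set $\CB$ of $r(\CA)$ independent hyperplanes with $\lc(\CB)=\CA$. The following criterion is due to Falk \cite[Cor.~3.8]{Fal02}.

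\begin{proposition}
\label{prop:falk}
If $\CA$ has an lc-basis, then every arrangement, over any field, whose lattice is isomorphic to $L(\CA)$ is formal.
\end{proposition}

Indeed, having an lc-basis $\CB$ is a property of the lattice. The $e_H$ with $H\in\CB$ span all the others modulo $F_2(\CA)$, so that $\dim F_2(\CA)\ge|\CA|-r(\CA)=\dim F(\CA)$.

\subsection{Factored arrangements}
\label{ssect:factored}
Let $\pi=(\pi_1,\dots,\pi_r)$ be a partition of $\CA$. A \emph{section} of $\pi$ is a choice of one hyperplane from each block. For a flat $X$ put $I(X):=\{i\mid\pi_i\cap\CA_X\ne\varnothing\}$.

\begin{defn}[Terao \cite{Ter92}]
The partition $\pi$ is a \emph{factorization} if the forms of each section are linearly independent, and if for each flat $X\neq V$ there is an $i$ with $|\pi_i\cap\CA_X|=1$. An arrangement with a factorization is called \emph{factored}.
\end{defn}

We use the following facts from \cite{Ter92}; see also \cite[\S3.3]{OT92}.

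\begin{proposition}
\label{prop:terao}
Let $\pi=(\pi_1,\dots,\pi_r)$ be a factorization of $\CA$ and let $X\in L(\CA)$.
\begin{itemize}
\item[(i)] $|I(X)|=r(X)$. In particular, $r=r(\CA)$.
\item[(ii)] The sets $\pi_i\cap\CA_X$ with $i\in I(X)$ form a factorization of $\CA_X$.
\item[(iii)] The Poincar\'e polynomial of $\CA$ is $\prod_i(1+|\pi_i|t)$.
\end{itemize}
\end{proposition}

Let $H\ne H'$ lie in the same block $\pi_i$. Then $\CA_{H\cap H'}$ meets exactly one other block, and does so in exactly one hyperplane. As in \cite{MMR24}, we denote this hyperplane by $s(H,H')$.

\subsection{Real arrangements}
\label{ssect:real}
Let $\BBK=\BBR$. The \emph{chambers} of $\CA$ are the components of the complement of its hyperplanes. By Zaslavsky's theorem \cite{Zas75}, their number is the value of the Poincar\'e polynomial at $t=1$.

A sign vector $\sigma\in\{\pm1\}^{\CA}$ is \emph{realized on} $\CB\subseteq\CA$ if there is an $x\in V$ with $\sigma_H\alpha_H(x)>0$ for all $H\in\CB$. The arrangement $\CA$ is \emph{clean} if every $\sigma$ which is realized on $\CA_X$ for all $X\in L_2(\CA)$ is realized on $\CA$, see \cite{Yos24,DDP25}. This does not depend on the choice of the forms $\alpha_H$.

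\section{Proof of Theorem \ref{thm:charp}}
\label{sect:charp}

We identify hyperplanes in $V$ with points of $\BBP(V^*)$. Flats of rank $2$ then correspond to connecting lines.

\begin{lemma}
\label{lem:generic}
Let $\dim V=3$, and let $R$ and $B$ be the sets of red and blue points of a thin Motzkin--Rabin configuration in $\BBP(V^*)$. Suppose that $H_0\in\BBP(V^*)$ lies on no connecting line of $R\cup B$. Then $(\{H_0\},R,B)$ is a factorization of $\CA=\{H_0\}\cup R\cup B$, and $\CA$ is not formal.
\end{lemma}

\begin{proof}
The point $H_0$ is not collinear with a red and a blue point, so all sections are independent. A flat of rank $2$ either consists of $H_0$ and one further point, or it is a connecting line of $R\cup B$. In the first case $\{H_0\}$ is a singleton block, and in the second there is a singleton block by thinness. The condition is trivial in rank $1$, and in rank $3$ the block $\{H_0\}$ is a singleton.

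No relation with three terms involves $H_0$. So the $e_{H_0}$-coordinate vanishes on $F_2(\CA)$. It does not vanish on $F(\CA)$, because the forms of $R\cup B$ span $V^*$.
\end{proof}

Thin configurations are furnished by pairs of disjoint Baer subplanes. These are classical, see \cite{Hir98}, and we verify what we need.

\begin{lemma}
\label{lem:baer}
There is a thin Motzkin--Rabin configuration over $\BBF_{q^2}$ with $q^2+q+1$ points of each colour.
\end{lemma}

\begin{proof}
View $W=\BBF_{q^6}$ as a $3$-dimensional vector space over $\BBF=\BBF_{q^2}$, and let $U=\BBF_{q^3}\subseteq W$. The subgroup $\BBF^\times U^\times$ of $W^\times$ has order $(q+1)(q^3-1)<q^6-1$. Choose $\gamma\in W^\times$ outside it. Let $R$ and $B$ be the images in $\BBP(W)$ of $U\setminus\{0\}$ and $\gamma U\setminus\{0\}$. They are disjoint by the choice of $\gamma$.

An $\BBF_q$-basis of $U$, or of $\gamma U$, is an $\BBF$-basis of $W$. Thus each of $R$ and $B$ is, in suitable coordinates, the subplane $\BBP^2(\BBF_q)$. It has $q^2+q+1$ points and equally many connecting lines, and any two of these lines meet in a point of the subplane.

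A line of $\BBP(W)$ is an $\BBF_q$-subspace of dimension $4$ in a space of dimension $6$. It therefore meets both $U$ and $\gamma U$ nontrivially, and so it contains points of both colours.

A point of $B$ lies on at most one connecting line of $R$, since it is not in $R$. Each of the $q^2+q+1$ connecting lines of $R$ contains at least one of the $q^2+q+1$ points of $B$. Hence each contains exactly one. The same holds with $R$ and $B$ exchanged, so the configuration is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Regard the configuration of Lemma \ref{lem:baer} as a subset of $\BBP^2(\BBK)$. Its connecting lines are defined over $\BBF_{q^2}$. Let $t\in\BBK$ have degree $3$ over $\BBF_{q^2}$. Then $(1:t:t^2)$ lies on no line defined over $\BBF_{q^2}$, and Lemma \ref{lem:generic} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}
\label{sect:real}

In this section $\CA$ is a nonempty real arrangement with a factorization $\pi=(\pi_1,\dots,\pi_r)$, and $a_i:=|\pi_i|$. Passing to $V/T(\CA)$, we assume that $\CA$ is essential. We number the blocks so that $\pi_1=\{H_0\}$, and we write $\alpha_0=\alpha_{H_0}$.

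The main step is to show that the independence of sections extends to the convex hulls of the blocks, once the signs of the forms are chosen correctly.

\begin{defn}
A choice of forms $(\alpha_H)_{H\in\CA}$ is \emph{coherent} if $\gamma_1,\dots,\gamma_r$ are linearly independent whenever each $\gamma_i$ is a convex combination of the $\alpha_H$ with $H\in\pi_i$.
\end{defn}

Coherence is inherited by localizations. To construct a coherent choice we need a lemma on the affine plane. Two pairs of points of a real projective line \emph{alternate} if the four points are distinct and each of the two arcs bounded by the first pair contains a point of the second. The descent in the proof below is the one from Motzkin's proof of the Motzkin--Rabin theorem, as reproduced in \cite[\S1]{PS09}.

\begin{lemma}
\label{lem:plane}
Consider finitely many lines in the real affine plane, each red or blue, such that no red line has the same direction as a blue line. Suppose that:
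\begin{itemize}
\item[(a)] if two lines of one colour cross, then a line of the other colour passes through the crossing point;
\item[(b)] for two red and two blue lines through a common point, the red and the blue directions do not alternate.
\end{itemize}
Then no two red directions alternate with two blue directions.
\end{lemma}

\begin{proof}
Call a triangle bounded by three of the lines \emph{cut} if two of its sides have one colour, the third side has the other colour, and a line of the latter colour passes through the common vertex of the first two sides and through the interior.

We first show that there is no cut triangle. Suppose there is one, and take one of least area. Say its two red sides meet at $p$, its blue side lies on the line $m$, and the blue line $n$ passes through $p$ and the interior. Then $n$ meets $m$ at an interior point $p'$ of the blue side and divides the triangle into two smaller ones. Each of these has two blue sides meeting at $p'$, and one red side. By (a) there is a red line through $p'$. It differs from $m$ and $n$, so it enters the interior of one of the two smaller triangles. That triangle is cut, contrary to minimality.

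Now suppose that the directions of two red lines $\ell,\ell'$ alternate with two blue directions. Let $p=\ell\cap\ell'$, and let $n$ be a blue line through $p$. The directions of $\ell$ and $\ell'$ bound two open arcs. One contains the direction of $n$, and the other contains the direction of some blue line $m$. By (b), $m$ does not pass through $p$, so $\ell,\ell',m$ bound a triangle. The lines through $p$ which meet its interior are those whose direction lies in the arc not containing the direction of $m$. Hence $n$ is one of them, and the triangle is cut. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:alternate}
Let $i\ne j$, and let $Y$ be the $2$-dimensional intersection of $r-2$ hyperplanes, one from each block other than $\pi_i$ and $\pi_j$. If $H,H'\in\pi_i$ and $K,K'\in\pi_j$, then the pairs $\{H\cap Y,H'\cap Y\}$ and $\{K\cap Y,K'\cap Y\}$ do not alternate in $\BBP(Y)$.
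\end{lemma}

\begin{proof}
We use induction on $r$. If $1\in\{i,j\}$, then $H=H'$ or $K=K'$, and there is nothing to prove. This covers the case $r=2$.

Otherwise $H_0$ is one of the $r-2$ hyperplanes. Let $Z$ be the $3$-dimensional intersection of the other $r-3$, so that $Y=Z\cap H_0$. The set $E=\{x\in Z\mid\alpha_0(x)=1\}$ is an affine plane with space of directions $\BBP(Y)$. Since sections are independent, the members of $\pi_i$ meet $E$ in lines, which we colour red, and the members of $\pi_j$ meet $E$ in lines, which we colour blue. For the same reason, no red line has the direction of a blue line.

Let $p$ be a point where two of these lines cross. Then $X=\BBR p$ is a flat of rank $r-1$ which is not contained in $H_0$. Proposition \ref{prop:terao}(i) gives $I(X)=\{2,\dots,r\}$. So lines of both colours pass through $p$, which is condition (a) of Lemma \ref{lem:plane}.

The arrangement induced by $\CA_X$ in $V/X$ is essential and factored of rank $r-1$. The induction hypothesis applies to it and to the $2$-dimensional space $Z/X$, which is identified with the tangent plane of $E$ at $p$. This is condition (b). The assertion now follows from Lemma \ref{lem:plane}.
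\end{proof}

\begin{proposition}
\label{prop:coherent}
There is a coherent choice of forms for $\CA$.
\end{proposition}

\begin{proof}
Start with any choice. For a section $S=(H_1,\dots,H_r)$ let $\varepsilon(S)$ be the sign of $\det(\alpha_{H_1},\dots,\alpha_{H_r})$, taken in a fixed basis.

Fix all members of $S$ except those in $\pi_i$ and $\pi_j$, and let $Y$ be their intersection. Write $\varepsilon(H,K)$ for the sign obtained with $H\in\pi_i$ and $K\in\pi_j$. Up to a constant factor it is the sign of $\det(\alpha_H|_Y,\alpha_K|_Y)$. Consider the product
\[
\varepsilon(H,K)\,\varepsilon(H',K)\,\varepsilon(H,K')\,\varepsilon(H',K').
\]
It is the sign of a cross ratio on $\BBP(Y)$, and it is negative exactly when the two pairs in Lemma \ref{lem:alternate} alternate. By that lemma it equals $1$.

Thus the factor by which $\varepsilon(S)$ changes when $H\in S$ is replaced by $H'$ in the same block is unaffected by changing one other member of $S$. It is therefore independent of all the other members. Fix a section $S_0$. For each $H$, choose the sign of $\alpha_H$ so that substituting $H$ into $S_0$ does not change $\varepsilon$. Then no substitution in any section changes $\varepsilon$, so $\varepsilon$ is constant. By multilinearity of the determinant, this choice is coherent.
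\end{proof}

From now on the forms are coherent. If $H\ne H'$ lie in one block and $s=s(H,H')$, then
\begin{equation}
\label{eq:opposite}
\alpha_s=u\,\alpha_H+v\,\alpha_{H'}\qquad\text{with } uv<0.
\end{equation}
Indeed, $uv\ne0$ as the three hyperplanes are distinct. If $uv>0$, then $\alpha_s$ would be proportional to a convex combination of forms from another block, contrary to coherence.

\begin{proof}[Proof of Theorem \ref{thm:real}(i)]
Let $\sigma$ be realized on all localizations of rank $2$, and put $\delta_H=\sigma_H\alpha_H$. Suppose that $\sigma$ is not realized on $\CA$. By Gordan's theorem of the alternative there is a nontrivial relation $\sum_H b_H\delta_H=0$ with all $b_H\ge0$. Let $X$ be the intersection of the hyperplanes in its support. Choose $K\in\CA_X$ which is the only member of its block in $\CA_X$, and put
\[
P=\Bigl\{c\in\BBR_{\ge0}^{\CA_X}\ \Big|\ \sum_H c_H\delta_H=0,\ c_K\ge1\Bigr\}.
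\]
This set is nonempty. For $\delta_K$ is a linear combination of the forms in the support of $b$, and adding a large multiple of $b$ to the resulting relation gives an element of $P$.

Fix a Euclidean norm on $V^*$. The function $\sum_H c_H\|\delta_H\|$ attains a minimum on $P$, say at $c$. Suppose that the support of $c$ contains $H$ and $H'$ from one block with $\sigma_H=-\sigma_{H'}$. Neither of them is $K$, and $s=s(H,H')$ lies in $\CA_X$. By \eqref{eq:opposite} we have $\delta_s=\lambda\delta_H+\mu\delta_{H'}$ with $\lambda\mu>0$. As $\sigma$ is realized on $\CA_{H\cap H'}$, both $\lambda$ and $\mu$ are positive. For small $\eta>0$ the vector
\[
c+\eta\,(e_s-\lambda e_H-\mu e_{H'})
\]
then lies in $P$. The forms $\delta_H$ and $\delta_{H'}$ are independent, so $\|\delta_s\|<\lambda\|\delta_H\|+\mu\|\delta_{H'}\|$. This contradicts the minimality of $c$.

So $\sigma$ is constant on the intersection of the support of $c$ with each block. Grouping the terms of $\sum_H c_H\delta_H=0$ by blocks, we obtain a nontrivial linear relation among convex combinations taken from distinct blocks. This contradicts coherence.
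\end{proof}

For a chamber $C$ let $\nu_i(C)$ be the number of $H\in\pi_i$ such that $\alpha_H$ is negative on $C$. The next statement is related to the existence and uniqueness of prescribed cuts of well separated sets \cite{BHJ08}.

\begin{proposition}
\label{prop:box}
The map $\nu=(\nu_1,\dots,\nu_r)$ is a bijection from the set of chambers onto $\prod_{i=1}^r\{0,\dots,a_i\}$.
\end{proposition}

\begin{proof}
The two sets have the same size, by Proposition \ref{prop:terao}(iii) and Zaslavsky's theorem. We prove surjectivity by induction on $r$, the case $r=1$ being clear. Since $\nu_i(-C)=a_i-\nu_i(C)$ and $a_1=1$, it suffices to reach the points $t$ with $t_1=0$.

Let $\Omega$ be the set of $x\in V$ with $\alpha_0(x)=1$ and $\BBR x\in L(\CA)$. For $x\in\Omega$ and $i\ge2$ let $n_i(x)$ and $z_i(x)$ be the numbers of $H\in\pi_i$ with $\alpha_H(x)<0$ and $\alpha_H(x)=0$, respectively. Then $z_i(x)\ge1$ by Proposition \ref{prop:terao}(i). Put
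\[
Q(x)=\prod_{i=2}^r\{n_i(x)+1,\dots,n_i(x)+z_i(x)\}\ \subseteq\ Q:=\prod_{i=2}^r\{1,\dots,a_i\}.
\]

These sets are pairwise disjoint. To see this, suppose that $Q(x)$ meets $Q(y)$, and let $i\ge2$. Then $n_i(x)<n_i(y)+z_i(y)$, so some $H\in\pi_i$ satisfies $\alpha_H(y)\le0\le\alpha_H(x)$. By symmetry, some $H'\in\pi_i$ satisfies $\alpha_{H'}(x)\le0\le\alpha_{H'}(y)$. Hence a convex combination of $\alpha_H$ and $\alpha_{H'}$ vanishes on $x-y$. So does $\alpha_0$, and coherence gives $x=y$.

For each $(H_2,\dots,H_r)\in\pi_2\times\dots\times\pi_r$, exactly one point of $\Omega$ lies on all the $H_i$. Therefore $\sum_{x\in\Omega}|Q(x)|=|Q|$, and the sets $Q(x)$ partition $Q$.

Given $t$, choose $x\in\Omega$ with $(\max(t_i,1))_{i\ge2}\in Q(x)$. Then $0\le t_i-n_i(x)\le z_i(x)$ for all $i\ge2$. Apply the induction hypothesis to $\CA_{\BBR x}$. It gives a vector $v$, on no hyperplane of $\CA_{\BBR x}$, at which exactly $t_i-n_i(x)$ forms from $\pi_i\cap\CA_{\BBR x}$ are negative for each $i\ge2$. For small $\eta>0$, the chamber $C$ containing $x+\eta v$ satisfies $\nu(C)=t$.
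\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(ii) and (iii)]
Let $C_0$ be the chamber with $\nu(C_0)=0$. Then $\nu_i(C)=|S(C_0,C)\cap\pi_i|$, so (ii) is Proposition \ref{prop:box}.

Crossing a wall of $C_0$ which belongs to $\pi_i$ leads to a chamber whose image under $\nu$ is the $i$-th unit vector. As $\nu$ is injective, $C_0$ has at most one wall in each block. It has at least $r$ walls because $\CA$ is essential. So its walls form a section $\CB=(B_1,\dots,B_r)$. The forms $\beta_i=\alpha_{B_i}$ are a basis of $V^*$, and $C_0=\{x\mid\beta_i(x)>0\text{ for all }i\}$. Every $\alpha_H$ is positive on $C_0$, and so it has nonnegative coordinates in this basis.

For $H\in\pi_i\setminus\{B_i\}$ put $f(H)=s(H,B_i)$. By \eqref{eq:opposite}, $\alpha_{f(H)}=u\alpha_H+v\beta_i$ with $uv<0$. The form $\alpha_H$ has a positive coordinate other than the $i$-th, which forces $u>0$. Hence
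\begin{equation}
\label{eq:split}
\alpha_H=\lambda\beta_i+\mu\,\alpha_{f(H)}\qquad\text{with }\lambda,\mu>0.
\end{equation}
In particular, $f(H)\in\lc(\CB)$ implies $H\in\lc(\CB)$. It remains to show that iterating $f$ always leads into $\CB$.

If not, then $f$ has a cycle in $\CA\setminus\CB$. Let $J$ be the set of indices of the blocks which meet this cycle. For $H$ in the cycle, applying \eqref{eq:split} once around gives
\[
\alpha_H=\sum_{i\in J}\kappa_i\beta_i+\kappa\,\alpha_H\qquad\text{with all }\kappa_i>0.
\]
The sum over $J$ is nonzero, so $\kappa\ne1$, and $\alpha_H$ lies in the span of the $\beta_i$ with $i\in J$. Thus the cycle is contained in $\CA_X$, where $X=\bigcap_{i\in J}B_i$. By Proposition \ref{prop:terao}(i) we have $I(X)=J$. For each $i\in J$, the set $\pi_i\cap\CA_X$ contains both $B_i$ and a member of the cycle. So no block meets $\CA_X$ in a single hyperplane, contrary to the definition of a factorization.

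This proves (iii). The last assertion of the theorem follows from Proposition \ref{prop:falk}.
\end{proof}

\section{Proof of Theorem \ref{thm:restriction}}
\label{sect:restriction}

The idea is to regard the Brandt--Terao complex as a complex of projective modules over the intersection lattice. Such modules remain projective on the lattice of a restriction, so the usual comparison argument of homological algebra is available.

Fix $Z\in L(\CA)$. Let $L'=L(\CA^Z)$, with rank function $r'(Y)=r(Y)-r(Z)$. A \emph{module} is a covariant functor from the poset $L'$ to $\BBK$-vector spaces. For $Y\in L'$ and a vector space $U$, let $U[Y]$ be the module which equals $U$ at all $Y'\ge Y$, with identity maps, and is zero elsewhere. A morphism from $U[Y]$ to a module $N$ is the same as a linear map $U\to N(Y)$. This gives the following principle.

\begin{lemma}
\label{lem:lift}
Let $P=\bigoplus_\lambda U_\lambda[Y_\lambda]$, and let $f\colon P\to N$ and $g\colon N'\to N$ be morphisms of modules. If the image of $f(Y_\lambda)$ lies in the image of $g(Y_\lambda)$ for every $\lambda$, then $f$ factors through $g$. If $f(Y_\lambda)=0$ for every $\lambda$, then $f=0$. \qed
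\end{lemma}

We compare two complexes of modules. Let $(E_\bullet,d)$ be the complex $Y\mapsto D_\bullet(Y)$ of $\CA$, evaluated only at $Y\in L'$. Let $(E'_\bullet,d')$ be the corresponding complex of $\CA^Z$. In degree $-1$ both are the module $Y\mapsto Y^*$. For $j\ge0$ we have
\[
E_j=\bigoplus_{X\in L_j(\CA)}R_j(\CA_X)[X\cap Z],
\qquad
E'_j=\bigoplus_{Y\in L_j(\CA^Z)}R_j(\CA^Z_Y)[Y].
\]
Since $r'(X\cap Z)\le r(X)$, the summands of $E_j$ are based at flats with $r'\le j$. Those of $E'_j$ are based at flats with $r'=j$. Furthermore,
\[
H_{j-1}(E_\bullet(Y))=\Ob_j(\CA_Y),\qquad H_{j-1}(E'_\bullet(Y))=\Ob_j(\CA^Z_Y).
\]

\begin{proposition}
\label{prop:compare}
For each $k\ge2$ there is a linear map $\Psi_k\colon\Ob_k(\CA)\to\Ob_k(\CA^Z)$ with the following properties.
\begin{itemize}
\item[(i)] If $\Ob_j(\CA_Y)=0$ for all $j<k$ and all $Y\in L_j(\CA^Z)$, then $\Psi_k$ is surjective.
\item[(ii)] If $\CA_Y$ is $k$-formal for all $Y\in L'$ with $r'(Y)\le k$, then $\Psi_k$ is bijective.
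\end{itemize}
\end{proposition}

\begin{proof}
We construct a chain map $\psi\colon E_\bullet\to E'_\bullet$ with $\psi_{-1}=\id$. Suppose it is defined in degrees less than $j$. The map $\psi_{j-1}d_j$ takes its values in cycles. At a flat $Y$ with $r'(Y)\le j$ these are boundaries, by Lemma \ref{lem:lowrank} applied to $\CA^Z$. So Lemma \ref{lem:lift} gives $\psi_j$ with $d'_j\psi_j=\psi_{j-1}d_j$. Let $\Psi_k$ be the map induced by $\psi$ on $H_{k-1}$ at the flat $T=T(\CA)$.

(i) We construct in the same way a chain map $\varphi\colon E'_\bullet\to E_\bullet$ in degrees at most $k-1$, with $\varphi_{-1}=\id$. To define $\varphi_j$ we need $H_{j-1}(E_\bullet(Y))=0$ for $r'(Y)=j$, and this is the hypothesis.

We claim that $\psi_j\varphi_j=\id$ for $j\le k-1$. By induction on $j$,
\[
d'_j(\psi_j\varphi_j-\id)=(\psi_{j-1}\varphi_{j-1}-\id)d'_j=0.
\]
For $r'(Y)=j$ the map $d'_j(Y)$ is injective, by Lemma \ref{lem:lowrank}. So the claim follows from the second part of Lemma \ref{lem:lift}. Consequently each cycle $z\in E'_{k-1}(T)$ is the image under $\psi$ of the cycle $\varphi(z)$, and $\Psi_k$ is surjective.

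(ii) Now (i) applies, and $\varphi$ can also be defined in degree $k$. Put $h_{-1}=0$. For $0\le j\le k-1$ we construct morphisms $h_j\colon E_j\to E_{j+1}$ with
\[
d_{j+1}h_j=\id-\varphi_j\psi_j-h_{j-1}d_j .
\]
By the same equation in degree $j-1$, the right-hand side takes its values in cycles. At a flat $Y$ with $r'(Y)\le j$ we have $H_j(E_\bullet(Y))=\Ob_{j+1}(\CA_Y)=0$ by hypothesis. So $h_j$ exists by Lemma \ref{lem:lift}.

Let $z\in E_{k-1}(T)$ be a cycle with $\psi(z)=d'_k(w)$. Then
\[
z=\varphi\psi(z)+d_kh_{k-1}(z)=d_k\bigl(\varphi_k(w)+h_{k-1}(z)\bigr).
\]
Hence $\Psi_k$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
(i) By Proposition \ref{prop:compare}(i), the map $\Psi_j$ is surjective for $2\le j\le k$. Hence $\CA^Z$ is $k$-formal. For $k\geq3$, the same argument applied to $\CA_Y$ and $k-1$ shows that $(\CA^Z)_Y=(\CA_Y)^Z$ is $(k-1)$-formal for each $Y\in L'$.

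(ii) Since $r(\CA^Z)>k$, each $Y\in L'$ with $r'(Y)\le k$ gives a proper localization of $\CA$. By Proposition \ref{prop:compare}(ii), $\Psi_j$ is bijective for $2\le j\le k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
A locally $k$-formal arrangement is $(k+1)$-formal or not, but in either case each of its localizations satisfies the hypothesis of Theorem \ref{thm:restriction}(i) for $k$. So $(\CA^Z)_Y=(\CA_Y)^Z$ is $k$-formal for all $Y\ge Z$. This proves the first sentence. Localizations of free arrangements are free \cite[Thm.~4.37]{OT92}, and free arrangements are $k$-formal for all $k$ \cite[Thm.~4.15]{BT94}. Thus free arrangements are totally formal, and so are their restrictions.
\end{proof}

\section{Proof of Theorem \ref{thm:MR}}
\label{sect:MR}

Part (ii) follows from Lemma \ref{lem:generic}, because finitely many lines do not cover the projective plane over an infinite field.

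For part (i), let $\CA$ be a factored arrangement over $\BBK$ which is not formal and whose rank $r$ is as small as possible. We construct a Motzkin--Rabin configuration over $\BBK$. We have $r\ge3$, and all proper localizations of $\CA$ are formal by Proposition \ref{prop:terao}(ii). Let $\pi$ be a factorization with $\pi_1=\{H_0\}$. Choose $H_i\in\pi_i$ for $4\le i\le r$, and let $Z$ be their intersection, with $Z=V$ if $r=3$. Then $\CB:=\CA^Z$ has rank $3$. By Theorem \ref{thm:restriction}(ii) with $k=2$, it is not formal.

We have $I(Z)=\{4,\dots,r\}$. By Proposition \ref{prop:terao}(i), for $Y\in L(\CB)$ the set $I(Y)\setminus I(Z)$ has $r(Y)-r(Z)$ elements. For $K\in\CB$, call the unique element of $I(K)\setminus I(Z)$ the \emph{colour} of $K$. The colours occurring in $\CB_Y$ are exactly the elements of $I(Y)\setminus I(Z)$: if $i\notin I(Z)$ and $H\in\pi_i\cap\CA_Y$, then $H\cap Z$ has colour $i$. So each localization of $\CB$ of rank $2$ has exactly two colours. The only hyperplane of colour $1$ is $K_0=H_0\cap Z$. We call the colours $2$ and $3$ red and blue.

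Let $U=\bigl(\bigoplus_{K\in\CB}\BBK e_K\bigr)/F_2(\CB)$, and let $u_K\in U$ be the class of $e_K$. Since $\CB$ is not formal, $\dim U\ge4$. There is a linear map sending each $u_K$ to $\alpha_K$. So the $u_K$ are pairwise independent. By the definition of $F_2(\CB)$, three of them are dependent if and only if the corresponding forms are.

For $K\ne K_0$ let $p_K$ be the point of $\BBP(U/\BBK u_{K_0})$ determined by $u_K$. These points span a projective space of dimension at least $2$. For $K\ne K'$ we have $p_K=p_{K'}$ if and only if $K_0\in\CB_{K\cap K'}$. In that case $K$ and $K'$ have the same colour. Hence each of the points has a well defined colour, red or blue.

Let $p_K\ne p_{K'}$ have the same colour. Then $\CB_{K\cap K'}$ does not contain $K_0$, so it contains a hyperplane $K''$ of the opposite colour. The point $p_{K''}$ lies on the line through $p_K$ and $p_{K'}$. Thus every connecting line contains both colours. The points lying in a plane spanned by three of them form a Motzkin--Rabin configuration over $\BBK$. \qed

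\section{Complements and examples}
\label{sect:complements}

We first describe how Theorem \ref{thm:charp} affects the other statements of \cite{MMR24}.

\begin{example}
\label{ex:fifteen}
For $q=2$, Theorem \ref{thm:charp} gives an arrangement $\CA$ of $15$ planes over $\BBF_{64}$. It consists of two disjoint Fano subplanes $R$ and $B$ of $\BBP^2(\BBF_4)$ and a generic point $H_0$. The blocks have sizes $1,7,7$. The line closure of a section $\{H_0,H,K\}$ is $\{H_0\}\cup\CA_{H\cap K}$, which has at most five elements. So no section is an lc-basis, and \cite[Lem.~3.1, Cor.~3.2]{MMR24} fail for $\CA$.

The deletion criterion \cite[Prop.~3.4]{MMR24} fails as well. The map $H\mapsto H\cap H_0$ is a bijection from $\CA\setminus\{H_0\}$ to $\CA^{H_0}$. Yet $(R,B)$ is not a factorization of $\CA\setminus\{H_0\}$, which has rank $3$.
\end{example}

\begin{remark}
\label{rem:gap}
The proof of \cite[Lem.~3.1]{MMR24} follows a sequence of hyperplanes $\mathrm H_j$ and sections $\mathrm S_j$ up to a repetition $\mathrm H_q=\mathrm H_p$ with $p<q$. It then argues by descending induction on $j$. The step $j=q-1$ needs $\mathrm H_q\in\lc(\mathrm S_q)$. But $\mathrm H_q=\mathrm H_p$ may have left the section at an earlier stage, and the induction hypothesis says nothing about that stage.

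Our proof of Theorem \ref{thm:real}(iii) keeps the idea of iterating $s(\,\cdot\,,\cdot\,)$ from \cite{MMR24}. It works with one fixed section and excludes repetitions by positivity.

The proof of \cite[Prop.~3.4]{MMR24} uses \cite[Thm.~1.1]{MMR24} only to know that localizations are formal. By Theorem \ref{thm:real}, that criterion is therefore valid whenever the lattice is realizable over $\BBR$. This covers its application to signed-graphic arrangements by Liang, Wang and Zhou \cite{LWZ26}.
\end{remark}

\begin{remark}
The local hypothesis in Theorem \ref{thm:restriction}(i) cannot be dropped. The arrangement in \cite[Ex.~5.1]{MMR24} is $k$-formal for all $k$ and has a restriction which is not $3$-formal. In agreement with the theorem, it has a localization which is not formal. Proposition \ref{prop:compare}(i) shows which localizations matter: for $k=3$, only those at the flats in $L_2(\CA^Z)$.
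\end{remark}

The localization at a modular flat is, after passing to essential arrangements, linearly isomorphic to a restriction \cite[Lem.~2.2]{MMR24}. So Theorem \ref{thm:restriction}(i) also extends \cite[Cor.~5.2]{MMR24} from $k=2$ to all $k$.

\begin{corollary}
If $\CA$ is $k$-formal and locally $(k-1)$-formal, and $X\in L(\CA)$ is modular, then $\CA_X$ is $k$-formal. \qed
\end{corollary}

Two questions remain open. The first is whether every complex factored arrangement is formal, see Theorem \ref{thm:MR}. The second is whether every real factored arrangement is $k$-formal for $k\ge3$. The answer to the second would be positive if every real factored arrangement were inductively factored, since inductively factored arrangements are free \cite{JP95}. This is the case for signed-graphic arrangements \cite{LWZ26}, but we do not know it in general.

\end{document}
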